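\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ah}{\widehat a}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
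\DeclareMathOperator{\sgn}{sgn}

\title{Second Order Backward Stochastic Differential Equations\\ with Continuous Generators of General Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Possama\"i proved existence and uniqueness for second order backward stochastic differential equations (2BSDEs) whose generator is Lipschitz in $z$, and monotone, uniformly continuous and of linear growth in $y$. Popier and Zhou allowed polynomial growth, but had to replace the minimum condition by a weighted one. We treat general growth in $y$, with Borel data in $L^p$ for any $p>1$. Existence needs neither monotonicity nor a Lipschitz condition: a one-sided linear bound, linear growth in $z$ and equicontinuity in probability are enough. For the usual families of measures, the solution satisfies the original minimum condition. Uniqueness holds under weak monotonicity in $y$ and uniform continuity in $z$. We also show that equicontinuity cannot be omitted: there is a bounded, continuous and decreasing function of $y$, depending on the volatility, for which the 2BSDE has no solution. For monotone generators which are Lipschitz in $z$, the weighted formulation remains well posed without it.
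\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) began with Lipschitz generators \cite{pp}. Two extensions are now classical. Lepeltier and San Mart\'in \cite{lsm} constructed a minimal solution for a continuous generator of linear growth. Pardoux \cite{pard}, and then Briand, Delyon, Hu, Pardoux and Stoica \cite{bdhps}, proved well-posedness for a generator which is Lipschitz in $z$, and continuous and monotone in $y$, with essentially arbitrary growth in $y$.

Second order BSDEs were introduced in \cite{cstv}, and given their present form by Soner, Touzi and Zhang \cite{stz}. They are the probabilistic counterpart of equations such as
\[
-\partial_tu-\sup_a\Big\{\tfrac12\mathrm{Tr}[aD^2u]+f\big(t,x,u,a^{1/2}Du,a\big)\Big\}=0 .
\]
Each choice of volatility gives a probability measure $\P$ and a BSDE under $\P$. One looks for a single process $Y$ which solves all these BSDEs up to a non-decreasing process $K^\P$. The minimum condition asks that $K^\P$ can be made arbitrarily small by a suitable choice of $\P$. For Lipschitz generators, Possama\"i, Tan and Zhou \cite{ptz} removed the regularity in $\omega$ required in \cite{stz}. See \cite{rty} for $L^1$ data, and \cite{prs} for jumps and an account of the literature.

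Monotone generators were first considered by Possama\"i \cite{pos}. He assumed uniform continuity and linear growth in $y$, regularity in $\omega$ and in $a$, and moments of order $2+\epsilon$, and he explained why his method does not reach the hypotheses of \cite{pard}. Popier and Zhou \cite{pz} worked in the framework of \cite{ptz}, with polynomial growth and correspondingly high moments. They left weaker growth and integrability conditions open. They also changed the minimum condition, by inserting a weight which depends on the solutions of the underlying BSDEs. O, Kim and Pak \cite{okp} treat an extended monotonicity condition; we know this work only through \cite{prs} and do not compare hypotheses in detail. In the neighbouring theory of $G$-BSDEs, where the data are quasi-continuous, see \cite{wz} for uniformly continuous generators and \cite{lz} for time-varying monotonicity.

Our aim is to carry both classical extensions over to 2BSDEs, and to clarify the status of the original minimum condition. Theorem \ref{th:main} and the examples which follow it give these answers.
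\begin{itemize}
\item If the generator is equicontinuous in probability, a solution exists, with no monotonicity and general growth in $y$. In the setting of \cite{pos}, this gives well-posedness under the hypotheses of \cite{pard}, with the original minimum condition and without the additional $\epsilon$ (Corollary \ref{cor}).
\item Without equicontinuity, existence can fail under the hypotheses of \cite{pz} (Example \ref{ex:none}). Their change of definition is therefore unavoidable at their level of generality.
\item With their definition, well-posedness holds for general growth and every $p>1$.
\end{itemize}
We do not treat systems, the case $p=1$, or superlinear growth in $z$.

The difficulty is the following. A generator which decreases steeply in $y$ discounts the future strongly. A measure which is nearly optimal at time $t$ may then be far from optimal soon afterwards, and $K^\P$ need not be small. We optimize again each time the loss exceeds a threshold, and we bound the number of these restarts. No monotone convergence theorem for the upper expectation is needed. The other tools come from earlier work: measurable selection as in \cite{nvh,ptz}, a one-sided form of the approximation of \cite{lsm}, and a version of Peng's monotonic limit theorem \cite{peng}. We prove the latter by a truncation argument in the spirit of \cite{bm,bp}.

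Section \ref{sec:prel} contains the statements, the proof of uniqueness and the examples. Existence is proved in Section \ref{sec:ex}. The remaining proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

Let $B$ be the canonical process on $\Omega:=\{\omega\in C([0,T],\R^d):\omega_0=0\}$, let $\F=(\Fc_t)$ be its raw filtration, and let $\F^+$ be the right limit of $\F$. Note that $\Fc_t=\Fc_{t-}$ for $t>0$. Under a given $\P$ we work in the augmentation of $\F^+$, and we take $\F^+$-versions of processes and stopping times. We write $\E^\P_\tau:=\E^\P[\,\cdot\,|\Fc^+_\tau]$ and $X^*:=\sup_t|X_t|$. The Wiener measure is $\P_0$.

\subsection{The semimartingale measures}

Let $\ah$ be the pathwise density of the quadratic variation of $B$, see \cite{kar}. Denote by $\mathfrak P_t$ the set of laws $\P$ under which $B$ is, on $[t,T]$, a semimartingale with drift $\int b^\P_sds$ and quadratic variation $\int\ah_sds$. Its martingale part is $B^{c,\P}$. We write $\P^t_\omega$ for the regular conditional distribution of $\P$ given $\Fc_t$, and $\P\otimes_t\nu:=\int\nu(\omega)\P(d\omega)$.

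As in \cite{nvh,ptz}, we are given sets $\Pc(t,\omega)\subset\mathfrak P_t$. They depend only on $\omega_{\cdot\wedge t}$, and their elements are carried by the paths equal to $\omega$ on $[0,t]$. We suppose that $\Pc:=\Pc(0,\omega)$ is not empty.

\begin{Assumption}\label{as:P}
For all $t\in(0,T)$ and $\P\in\Pc$:
\begin{itemize}
\item[(i)] the set $\{(\omega,\P'):\P'\in\Pc(t,\omega)\}$ is analytic;
\item[(ii)] $\P^t_\omega\in\Pc(t,\omega)$ for $\P$-a.e.\ $\omega$;
\item[(iii)] if $\nu$ is an $\Fc_t$-measurable kernel with $\nu(\omega)\in\Pc(t,\omega)$ for $\P$-a.e.\ $\omega$, then $\P\otimes_t\nu\in\Pc$.
\end{itemize}
\end{Assumption}

Applying (iii) finitely many times, one can also concatenate at an $\F$-stopping time with finitely many values. For a stopping time $\tau$, we set $\Pc(\tau^+,\P):=\{\P'\in\Pc:\P'=\P\text{ on }\Fc^+_\tau\}$.

The basic example is that of \cite{pos,stz}. Fix positive definite matrices $\underline a\le\overline a$, and sets $\mathbf A_t\subset[\underline a,\overline a]$ with Borel graph. Let $\Pc_{\mathbf A}$ be the set of laws $\P^\alpha$ of $\int_0^\cdot\alpha_s^{1/2}dB_s$ under $\P_0$, where $\alpha$ is progressively measurable and $\alpha_t\in\mathbf A_t$ a.e. This family satisfies Assumption \ref{as:P} by \cite[Corollary 2.6]{nn13}, and its elements have the martingale representation property.

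We shall use three standard facts.

\smallskip
\emph{Locality.} If $\P'\in\Pc(\tau^+,\P)$, a process stopped at $\tau$ is a local martingale under $\P$ if and only if it is one under $\P'$. Hence $b^\P=b^{\P'}$ on $[0,\tau]$, and stopped processes have the same canonical decomposition under both measures. The same holds for processes stopped just before $\sigma$, when $\sigma>0$ is an $\F$-stopping time with finitely many values and $\P=\P'$ on $\Fc_\sigma$. Such a time is predictable, so stopping just before it preserves local martingales.

\smallskip
\emph{Gradient.} If $X$ is a semimartingale under $\P$, then $d[X,B]_t=\ah_tZ_tdt$ for some predictable $Z$. We put $DX:=\ah^{1/2}Z$. This process is unique $dt\otimes\P$-a.e., is linear in $X$, and satisfies $|DX_t|^2dt\le d\langle X^c\rangle_t$.

\smallskip
\emph{Change of measure.} If $\theta$ is predictable and $|\theta|\le\mu$, there is $\Q\sim\P$ such that $N-\int\theta\cdot DN\,dt$ is a $\Q$-local martingale for every $\P$-local martingale $N$. For $\kappa>1$ and $G\geq0$,
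\begin{equation}\label{eq:gir}
\E^\Q_\tau[G]\le C\,\E^\P_\tau[G^\kappa]^{1/\kappa},\qquad \E^\P_\tau[G]\le C\,\E^\Q_\tau[G^\kappa]^{1/\kappa},
\end{equation}
where $C$ depends only on $\mu$, $\kappa$ and $T$.

\subsection{The generator}

The terminal condition $\xi:\Omega\to\R$ is Borel. The generator $f(t,\omega,y,z,a,b)$ is a real Borel function, which depends on $\omega$ only through $\omega_{\cdot\wedge t}$ and is continuous in $(y,z)\in\R\times\R^d$. We often omit $(t,\omega,a,b)$, and we put
\[
F^\P_t(y,z):=f(t,B,y,z,\ah_t,b^\P_t).
\]
For any other function $h$ of $(t,\omega,a,b)$, we write $h^\P_t:=h(t,B,\ah_t,b^\P_t)$. The superscript is dropped when the measure is clear.

\begin{Assumption}\label{as:f}
There are constants $L\ge0$ and $p>1$, and non-negative, non-anticipative Borel functions $h\ge|f(0,0)|$ and $k$ of $(t,\omega,a,b)$, such that:
\begin{itemize}
\item[(i)] $\sgn(y)f(y,z)\le h+L|y|+L|z|$ whenever $|y|\ge1$;
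\item[(ii)] $|f(y,z)-f(y,0)|\le k+L|y|+L|z|$;
\item[(iii)] $\sup_{\P\in\Pc}\E^\P\big[|\xi|^p+\big(\int_0^Th^\P_tdt\big)^p+\int_0^T(k^\P_t)^pdt\big]<\infty$;
\item[(iv)] $\int_0^T\sup_{|y|\le r}|F^\P_t(y,0)|dt<\infty$, $\P$-a.s., for all $r>0$ and $\P\in\Pc$.
\end{itemize}
\end{Assumption}

For $r\ge1$, set $\psi_r:=\sup_{|y|\le r}|f(y,0)|+h+k+Lr$. Then
\begin{equation}\label{eq:loc}
|f(y,z)|\le\psi_r+L|z|\quad\text{for }|y|\le r .
\end{equation}
We also introduce the local modulus of continuity
\[
w_{r,\eps}:=\sup\big\{|f(y,z)-f(y',z')|:\ |y|,|y'|,|z|,|z'|\le r,\ |y-y'|\le\eps,\ |z-z'|\le\eps\big\}.
\]
The next three conditions are in force only where this is stated.
\begin{itemize}
\item[(C)] \emph{Equicontinuity in probability.} For all $r,\gamma>0$,
\[
\lim_{\eps\downarrow0}\ \sup_{\P\in\Pc}\P\Big[\int_0^Tw^\P_{r,\eps}(t)\,dt>\gamma\Big]=0 .
\]
\item[(U)] $f$ is uniformly continuous in $z$, uniformly in the other variables, and
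\[
(y-y')\big(f(y,z)-f(y',z)\big)\le\rho(|y-y'|^2),
\]
where $\rho$ is concave, non-decreasing, positive on $(0,\infty)$, and $\rho(0)=0$, $\int_{0+}du/\rho(u)=\infty$.
\item[(M)] $f$ is $L$-Lipschitz in $z$, and $(y-y')\big(f(y,z)-f(y',z)\big)\le L|y-y'|^2$.
\end{itemize}

\begin{Remark}
Condition (M) is the monotonicity assumption of \cite{pard,pos,pz}. It implies (U), which combines the weak monotonicity of \cite{fan} with the uniform continuity of \cite{jia}. Under (U), items (i) and (ii) of Assumption \ref{as:f} are automatic, with $h=|f(0,0)|+L$ and $k=L$ for a large $L$. One-sided bounds such as (i) appear in \cite{blsm}.

When $\Pc$ is a singleton, (C) follows from Assumption \ref{as:f} by dominated convergence. In general, (C) holds as soon as $w_{r,\eps}\le\Psi_r\,m_r(\eps)$, where $m_r(0+)=0$ and the variables $\int_0^T\Psi^\P_r\,dt$ are tight under $\Pc$. It also follows from continuity in $(\omega,a)$ in the setting of Corollary \ref{cor}.
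\end{Remark}

\subsection{The spaces}

Let $\G$ be the right limit of the universal completion of $\F$, augmented with the sets which are null for every $\P\in\Pc$. For $q>1$, $\D^q$ is the space of $\G$-adapted c\`adl\`ag processes $Y$ such that $\sup_{\P\in\Pc}\E^\P[(Y^*)^q]<\infty$. Given countably many measures in $\Pc$, such a process has an $\F^+$-version valid under all of them, as one sees by considering a mixture. Locality therefore applies to it.

Fix $\P$ and a generator $g$. A semimartingale $X$, with $X^*\in L^q(\P)$ for some $q>1$, is a \emph{$g$-solution} on a stochastic interval if $X+\int g_s(X_s,DX_s)ds$ is a local martingale there. It is a \emph{$g$-supersolution} if this process is a local supermartingale. A solution on $[0,t]$, $t>0$, satisfies
\begin{equation}\label{eq:left}
X_{t-}=\E^\P[X_t|\Fc_t].
\end{equation}

\subsection{Formulation and main result}

We study the 2BSDE
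\begin{equation}\label{eq:2bsde}
Y_t=\xi+\int_t^TF^\P_s(Y_s,\ah_s^{1/2}Z_s)ds-\int_t^TZ_s\cdot dB^{c,\P}_s-\int_t^TdM^\P_s+K^\P_T-K^\P_t,
\end{equation}
which must hold $\P$-a.s.\ for every $\P\in\Pc$. Here $M^\P$ is a local martingale orthogonal to $B^{c,\P}$, $K^\P$ is predictable and non-decreasing, and both start from $0$.

\begin{Definition}
A \emph{supersolution} of \eqref{eq:2bsde} is a process $Y\in\bigcup_{q>1}\D^q$ which, under every $\P\in\Pc$, is an $F^\P$-supersolution with $Y_T=\xi$.
\end{Definition}

A supersolution determines the other terms of \eqref{eq:2bsde}. The processes $M^\P$ and $K^\P$ come from the Doob--Meyer and Kunita--Watanabe decompositions. A single $\G$-predictable $Z$ is obtained from the pathwise covariation $[Y,B]$, as in \cite{stz,ptz}.

The \emph{minimum condition} of \cite{stz,pos,ptz} is
\begin{equation}\label{eq:min}
\einf_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\big[K^{\P'}_T-K^{\P'}_t\big]=0,\quad\P\text{-a.s., for all }t\in[0,T],\ \P\in\Pc .
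\end{equation}
Under general growth, $K^\P_T$ need not be integrable (Example \ref{ex:moments}). We therefore also consider the weaker, truncated condition
\begin{equation}\label{eq:min1}
\einf_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\big[(K^{\P'}_T-K^{\P'}_t)\wedge1\big]=0,\quad\P\text{-a.s., for all }t\in[0,T],\ \P\in\Pc .
\end{equation}
Finally, let $y^\P$ be the minimal $F^\P$-solution with terminal value $\xi$, which exists by Lemma \ref{lem:bsde}. Under (M), the weighted condition of \cite{pz} is
\begin{equation}\label{eq:minw}
\einf_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\Big[\int_t^Te^{\int_t^s\lambda^{\P'}_udu}dK^{\P'}_s\Big]=0,\quad\P\text{-a.s., for all }t\in[0,T],\ \P\in\Pc,
\end{equation}
where
\[
\lambda^\P:=\frac{F^\P(Y,Dy^\P)-F^\P(y^\P,Dy^\P)}{Y-y^\P}\1_{\{Y\ne y^\P\}}\le L .
\]

\begin{Theorem}\label{th:main}
Let Assumptions \ref{as:P} and \ref{as:f} hold.
\begin{itemize}
\item[\rm(i)] The 2BSDE \eqref{eq:2bsde} has a smallest supersolution $Y$. It belongs to $\D^q$ for all $q<p$, and for every $\P\in\Pc$ and every stopping time $\tau\le T$,
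\begin{equation}\label{eq:rep}
Y_\tau=\esup_{\P'\in\Pc(\tau^+,\P)}y^{\P'}_\tau,\quad\P\text{-a.s.}
\end{equation}
\item[\rm(ii)] Under {\rm(C)}, $Y$ satisfies \eqref{eq:min1}. It satisfies \eqref{eq:min} if, in addition, $\Pc$ is closed in total variation, or $\sup_{\P\in\Pc}\E^\P[(K^\P_T)^q]<\infty$ for some $q>1$.
\item[\rm(iii)] Under {\rm(U)}, no supersolution other than $Y$ satisfies \eqref{eq:min1} or \eqref{eq:min}.
\item[\rm(iv)] Under {\rm(M)}, $Y$ is the unique supersolution which satisfies \eqref{eq:minw}.
\end{itemize}
\end{Theorem}

The families $\Pc_{\mathbf A}$ are closed in total variation, as we check in the Appendix. The usual moment bounds hold as soon as the generator is integrable along the solution. Put $\zeta^\P_t:=1+|\xi|+\int_t^Th^\P_sds$.

\begin{Proposition}\label{prop:mom}
Let $Y$ be as in Theorem \ref{th:main}.
\begin{itemize}
\item[\rm(i)] For $\kappa\in(1,p]$, we have $|Y_t|\le C_\kappa\esup_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t[(\zeta^{\P'}_t)^\kappa]^{1/\kappa}$, $\P$-a.s.
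\item[\rm(ii)] If $1<q\le p$, $Y\in\D^q$ and $\sup_{\P\in\Pc}\E^\P[(\int_0^T|F^\P_t(Y_t,0)|dt)^q]<\infty$, then
\[
\sup_{\P\in\Pc}\E^\P\Big[\Big(\int_0^T|\ah_t^{1/2}Z_t|^2dt\Big)^{q/2}+[M^\P]_T^{q/2}+(K^\P_T)^q\Big]<\infty .
\]
\end{itemize}
\end{Proposition}

The hypotheses of \cite{pz} on the data imply Assumption \ref{as:f} and (M). By H\"older's inequality, they also imply the hypothesis of (ii) for some $q>1$. In the setting of \cite{pos} we obtain the following.

\begin{Corollary}\label{cor}
Let $\Pc=\Pc_{\mathbf A}$ and let {\rm(M)} hold. Suppose that $|f(y,0)|\le|f(0,0)|+\phi(|y|)$ for some non-decreasing $\phi:\R_+\to\R_+$, and that for some $\kappa\in(1,2]$,
\begin{equation}\label{eq:stz}
\sup_{\P\in\Pc}\E^\P\Big[\esup_{0\le t\le T}\ \esup_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\Big[|\xi|^\kappa+\int_0^T|F_s(0,0)|^\kappa ds\Big]^{2/\kappa}\Big]<\infty .
\end{equation}
Suppose also that one of the following holds:
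\begin{itemize}
\item[\rm(a)] the continuity of $f$ in $y$ is uniform in $(t,\omega,a)$ and in $(y,z)$ in bounded sets;
\item[\rm(b)] each $\mathbf A_t$ is compact, and $f$ is continuous in $(\omega,a)\in\Omega\times\mathbf A_t$ for fixed $(t,y,z)$.
\end{itemize}
Then exactly one supersolution satisfies \eqref{eq:min}. It belongs to $\D^2$, and $M^\P=0$. If $\phi$ has linear growth, the bound of Proposition \ref{prop:mom}{\rm(ii)} holds with $q=2$.
\end{Corollary}

Case (a) with linear growth contains the main theorem of \cite{pos} (see Remark \ref{rem:pos}). It needs no regularity in $\omega$ or $a$, and no moments of order $2+\epsilon$. Case (b) keeps the regularity in $(\omega,a)$ and assumes about $y$ only what is assumed in \cite{pard}.

\subsection{Comparison and uniqueness}

\begin{Lemma}\label{lem:lin}
Fix $\P$ and stopping times $\tau\le\sigma\le T$. Let $X$ be a semimartingale with $X^*\in L^q$ for some $q>1$, and let $A$ be adapted, c\`adl\`ag and non-decreasing. Suppose that $X+\int\alpha_sds+A$ is a local submartingale on $[\tau,\sigma]$, and that $\alpha\le\mu(X+|DX|)$ on $\{X>0\}$. Then, for every $\kappa>1$,
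\[
X_\tau^+\le C\,\E_\tau\big[(X^+_\sigma+A_\sigma-A_\tau)^\kappa\big]^{1/\kappa},
\]
where $C$ depends only on $\mu$, $\kappa$ and $T$.
\end{Lemma}

\begin{proof}
Let $N$ be the martingale part of the local submartingale. By the Tanaka--Meyer formula, in the sense that the difference is non-decreasing,
\[
dX^+\ge-\mu X^+ds-dA+\1_{\{X_->0\}}\big(dN-\mu|DX|ds\big).
\]
Change the measure with $\theta:=\mu DX/|DX|$, where $0/0:=0$. Under $\Q$, the process $e^{\mu s}X^+_s+\int e^{\mu u}dA_u$ is a local martingale plus a non-decreasing process. Since $X^*\in L^1(\Q)$, localization gives $X^+_\tau\le e^{\mu T}\E^\Q_\tau[X_\sigma^++A_\sigma-A_\tau]$. We conclude by \eqref{eq:gir}.
\end{proof}

Taking $A=0$ gives the \emph{comparison principle}. If $g$ satisfies (M) with some constant, then on any stochastic interval, a $g$-solution lies below every $g$-supersolution with a larger terminal value.

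Assumption \ref{as:P} does not allow us to paste measures on events of $\Fc_t^+$. The next lemma, proved in the Appendix, is a substitute.

\begin{Lemma}\label{lem:paste}
Let $G\ge0$ be $\mathcal G_T$-measurable, with $\sup_{\P\in\Pc}\E^\P[G]<\infty$. For $\P\in\Pc$, $t<T$ and any sequence $(\P_i)_{i\ge1}$ in $\Pc(t^+,\P)$,
\[
\sup_i\E^{\P_i}_t\Big[G+\Big(\int_t^Th^{\P_i}_sds\Big)^p\Big]<\infty,\quad\P\text{-a.s.}
\]
\end{Lemma}

\begin{Proposition}\label{prop:uniq}
Let {\rm(U)} hold. Let $Y'$ and $Y''$ be supersolutions, and suppose that $Y'$ satisfies \eqref{eq:min1}. Then $Y'\le Y''$, $\P$-a.s., for all $\P\in\Pc$.
\end{Proposition}

\begin{proof}
Put $\delta:=Y'-Y''$, and choose $1<\kappa<q$ with $\delta\in\D^q$. The function $\ell(u):=\rho(u^2)/u^2$ is continuous and non-increasing on $(0,\infty)$. For $\gamma>0$, let $v$ solve
\[
\dot v=-v\,(1+\ell(v)),\qquad v(T)=\gamma .
\]
Then $v\ge\gamma$. Since $\int_{0+}du/\big(u(1+\ell(u))\big)=\infty$, we have $\sup v\to0$ as $\gamma\to0$. By uniform continuity, there is $n$ such that $|f(y,z)-f(y,z')|\le\gamma+n|z-z'|$.

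Fix $t<T$, $\P\in\Pc$ and $\P'\in\Pc(t^+,\P)$, and work under $\P'$. Let $K'$ be the non-decreasing process of $Y'$, and set
\[
X:=\delta-v,\qquad\alpha:=F(Y',DY')-F(Y'',DY'')+\dot v .
\]
Then $X+\int\alpha\,ds+K'$ is a local submartingale and $X_T<0$. On $\{X>0\}$,
\[
\alpha\le\delta\,\ell(\delta)+\gamma+n|DX|-v-v\,\ell(v)\le\ell(\gamma)X+n|DX| .
\]
For $\eta\in(0,1)$, the time $\sigma:=\inf\{s\ge t:K'_s-K'_t\ge\eta\}$, with $\inf\emptyset=\infty$, is predictable and larger than $t$. Let $\sigma_j\geq t$ announce it. Apply Lemma \ref{lem:lin} on $[t,\sigma_j\wedge T]$ and let $j\to\infty$. With a constant $C$ independent of $\eta$ and $\P'$, we get
\begin{align*}
X_t^+&\le C\eta+C\,\E^{\P'}_t\big[(\delta^*)^\kappa\1_{\{\sigma\le T\}}\big]^{1/\kappa}\\
&\le C\eta+C\,\E^{\P'}_t\big[(\delta^*)^q\big]^{1/q}\Big(\eta^{-1}\E^{\P'}_t\big[(K'_T-K'_t)\wedge1\big]\Big)^{1/\kappa-1/q}.
\end{align*}
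The essential infimum in \eqref{eq:min1} is the pointwise infimum over some sequence $(\P_i)$. Along this sequence, $\E_t^{\P_i}[(\delta^*)^q]$ is a.s.\ bounded, by Lemma \ref{lem:paste}. Hence $X_t^+\le C\eta$, $\P$-a.s. Let $\eta\to0$ and then $\gamma\to0$.
\end{proof}

\subsection{What can fail under a non-dominated family}

In the following examples, $d=1$ and $\Pc=\Pc_{\mathbf A}$ with $\mathbf A_t=[1,2]$. Let $\P^{s,a}$ be the measure which follows $\P$ up to time $s\in(0,T)$ and has $\ah=a$ afterwards. The solutions $y^\P$ are continuous, by martingale representation. Since $Y\ge y^{\P^{s,a}}$ under $\P^{s,a}$, and $\P^{s,a}=\P$ on $\Fc_s$, we have
\begin{equation}\label{eq:switch}
Y_{s-}\ge y^{\P^{s,a}}_{s-},\quad\P\text{-a.s.}
\end{equation}

\begin{Example}[Condition (C) cannot be omitted]\label{ex:none}
Take $\xi=0$ and
\[
f(y,a):=-\min\Big\{1,\Big(1+\frac y{a-1}\Big)^+\Big\}\quad\text{for }a>1,\qquad f(y,a):=-1\quad\text{for }a\le1 .
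\]
This generator is bounded, and it is continuous and non-increasing in $y$. All the hypotheses of \cite{pz} hold.

Since $f(0,a)=-1$, the process $0$ is a supersolution with $K^\P_t=t$. Thus $Y\le0$. For $a\in(1,2]$, the process $y^{\P^{s,a}}$ solves an ordinary differential equation on $[s,T]$. It stays above $1-a$ there, because $f(1-a,a)=0$. Letting $a\downarrow1$ in \eqref{eq:switch}, we find $Y=0$.

Hence $K^\P_T-K^\P_t=T-t$ for every $\P$, and $Y$ violates \eqref{eq:min1}. By Theorem \ref{th:main}(iii), \emph{no supersolution satisfies \eqref{eq:min} or \eqref{eq:min1}}, although $Y$ satisfies \eqref{eq:minw}.
\end{Example}

\begin{Example}[$Z$ and $K$ may have no moments]\label{ex:moments}
Let $T=2$, $R:=4+|B_1|$ and $A:=\exp(R^3)$. For $t\in[1,2]$, put
\[
x_t:=A(B_t-B_1),\qquad u_t:=A^2\int_1^t(\ah_s-1)^+ds,\qquad H_t:=R-e^{-u_t}(2+\sin x_t)\in[R-3,R].
\]
Take $\xi:=H_2$, which has Gaussian tails, and
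\[
f_t(y):=-\1_{\{t>1\}}A^2e^{-u_t}(2+2\sin x_t)\min\{1,(y-R+4)^+\}.
\]
Then $f$ is non-increasing, $f(0)=0$ and $|f(y)|\le4\exp(2(|y|+4)^3)$. It is Lipschitz on bounded sets of $y$, with deterministic constants. So (M) and (C) hold. By It\^o's formula, $H$ satisfies \eqref{eq:2bsde} on $[1,2]$ with
\[
Z_t=-Ae^{-u_t}\cos x_t,\qquad dK_t=A^2e^{-u_t}(2-\ah_t)\big(2+\tfrac32\sin x_t\big)dt\ge0 .
\]
Therefore $H\ge y^\P$ on $[1,2]$ for every $\P$, and $H=y^{\P^{s,2}}$ on $[s,2]$ for $s>1$. By \eqref{eq:rep} and \eqref{eq:switch}, $Y=H$ on $[1,2]$.

Under $\P_0$ we have $K_2-K_1\ge A^2/2$. Moreover, $A^{-2}\int_1^2Z_t^2dt$ lies in $[0,1]$, and its conditional mean given $\Fc_1$ is at least $1/2$. Thus neither $K_2$ nor $\int_0^2Z_t^2dt$ has a finite moment of any positive order. Under the growth condition of \cite{pard}, one cannot ask $Z$ to be square integrable, as is done in \cite{pos}.
\end{Example}

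\begin{Example}[The range $q<p$ is optimal]
Let $X_t:=1+\int_0^t(T-s)^{-1/2}dB_s$, stopped when it reaches $0$. This happens before $T$, $\P$-a.s., for all $\P\in\Pc$. Let $\sigma:=\inf\{t:\langle B\rangle_t>t\}\wedge T$, and take $f=0$ and $\xi:=X_\sigma^{1/p}$. Then $\E^\P[\xi^p]\le1$ for all $\P$. Under $\P_0^{s,2}$ we have $\sigma=s$, so \eqref{eq:switch} gives $Y_{s-}\ge X_s^{1/p}$, $\P_0$-a.s. Since $\P_0[X^*\ge x]=1/x$ for $x\ge1$, $Y$ is not in $\D^p$.
\end{Example}

\section{Proof of existence}\label{sec:ex}

\subsection{Preliminary results}

In the first two lemmas, $\P$ is fixed. The generators are continuous in $(y,z)$ and satisfy \eqref{eq:loc}, for some processes $\psi_r$ which are a.s.\ integrable in time.

Given $r\geq1$, put $c:=2r+3$. Fix a convex $\Phi\in C^2(\R)$ with $-c\le\Phi'\le-1$ on $\R$ and $\Phi''=1$ on $[-r,r]$.

\begin{Lemma}\label{lem:energy}
Let $X$ be a $g$-supersolution, with non-decreasing process $K$. Let $\tau$ be a stopping time such that $|X|\le r$ on $[0,\tau)$ and $\int_0^\tau\psi_r\,ds\le R$. Then
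\begin{equation}\label{eq:sub}
\Phi(X)+\int_0^\cdot\big(c\psi_r+c^2L^2\big)ds-\frac14\int_0^\cdot|DX|^2ds-K
\end{equation}
is a local submartingale on $[0,\tau]$. Moreover, $\E[\int_0^\tau|DX|^2ds+K_\tau]\le C(1+\E[X^*])$, where $C$ depends only on $r$, $R$, $L$ and $T$.
\end{Lemma}

\begin{proof}
Write $dX=-g(X,DX)ds-dK+dN$. By convexity, the jump terms in It\^o's formula are non-negative. Hence, on $[0,\tau]$,
\[
d\Phi(X)\ge\Phi'(X_-)dN+dK-c(\psi_r+L|DX|)ds+\tfrac12|DX|^2ds .
\]
The first claim follows from $cL|DX|\le\frac14|DX|^2+c^2L^2$. The second follows by localization, since $\Phi$ is Lipschitz.
\end{proof}

\begin{Lemma}\label{lem:limit}
Let $g^n$ satisfy \eqref{eq:loc} with the same $\psi_r$ and $L$, and let $g^n\to g$ locally uniformly in $(y,z)$, $ds\otimes\P$-a.e. Let $(X^n)$ be a non-decreasing sequence of $g^n$-supersolutions, with $\sup_n(X^n)^*\in L^q$ for some $q>1$. Then $X:=\lim_nX^n$ is a.s.\ c\`adl\`ag and is a $g$-supersolution.

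If the $X^n$ are solutions, so is $X$. This last statement also holds for non-increasing sequences.
\end{Lemma}

\begin{proof}
Let $\tau:=\inf\{t:\sup_n|X^n_t|>r\text{ or }\int_0^t\psi_r\,ds>R\}\wedge T$. Choosing $r$ and then $R$ large makes $\P[\tau<T]$ as small as we wish. It is therefore enough to argue on $[0,\tau]$.

By \eqref{eq:sub}, the processes $-\Phi(X^n)-\int(c\psi_r+c^2L^2)ds$, stopped at $\tau$, are supermartingales. They increase with $n$ and are dominated by an integrable variable. Their limit is a c\`adl\`ag supermartingale by \cite[VI.18]{dm}. Since $\Phi$ is a $C^2$ diffeomorphism, $X$ is a semimartingale on $[0,\tau]$, and it is special because $X^*\in L^1$. Reducing $\tau$ on an event of small probability, we may suppose that its predictable finite variation part has integrable variation.

Put $\Delta^n:=X^n-X$. By Lemma \ref{lem:energy}, the finite variation parts of the $\Delta^n$ have expected variation bounded in $n$. For $\eps>0$, take a convex $\Phi_\eps\in C^2(\R)$ with $|\Phi_\eps'|\le2\eps$ on $\R$ and $\Phi_\eps''=1$ on $[-\eps,\eps]$. It\^o's formula for $\Phi_\eps(\Delta^n)$ gives
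\[
\E\int_0^\tau\1_{\{|\Delta^n|\le\eps\}}|D\Delta^n|^2ds\le C\eps ,
\]
with $C$ independent of $n$ and $\eps$. Since $\Delta^n\to0$ pointwise, it follows that $DX^n\to DX$ in $ds\otimes\P$-measure on $[0,\tau]$.

Consequently $g^n(X^n,DX^n)\to g(X,DX)$ in measure. This sequence is uniformly integrable on $[0,\tau]$, by \eqref{eq:loc} and Lemma \ref{lem:energy}, so it converges in $L^1$. The processes $X^n+\int g^n(X^n,DX^n)ds$, stopped at $\tau$, are true supermartingales, or martingales in the case of solutions. They converge in $L^1$ at each time, and the limit inherits the property.

For a non-increasing sequence of solutions, consider $-X^n$ and the generators $-g^n(-y,-z)$.
\end{proof}

We take one result from the Lipschitz theory. It is proved in \cite[Section 2]{ptz} by Picard iteration, using the measurability results of \cite{nn14}; see also \cite[Section 6.2]{lrty}.

\begin{Proposition}[Possama\"i, Tan, Zhou]\label{prop:ptz}
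Suppose that $f$ is bounded and uniformly Lipschitz in $(y,z)$. Under each $\P\in\Pc$, the BSDE with a bounded terminal condition has a unique bounded solution. Let $y^\P$ be the solution for a bounded Borel $\xi$. For each $t\in(0,T)$, there is a Borel function $J_t$ on the space of probability measures on $\Omega$ such that
\begin{equation}\label{eq:J}
\E^\P[y^\P_t|\Fc_t](\omega)=J_t(\P^t_\omega)\quad\text{for $\P$-a.e.\ $\omega$, for all }\P\in\Pc .
\end{equation}
\end{Proposition}

We now return to Assumption \ref{as:f}.

\begin{Lemma}\label{lem:bsde}
Let $\P\in\Pc$ and $t\in(0,T]$. Let $\chi$ be $\Fc_t^+$-measurable and in $L^q(\P)$ for some $q>1$. There is an $F^\P$-solution $y=y^\P(t,\chi)$ on $[0,t]$, with $y_t=\chi$, which has the following properties.
\begin{itemize}
\item[\rm(i)] For every $\kappa>1$, $|y_s|\le C_\kappa\E^\P_s\big[(1+|\chi|+\int_s^th_udu)^\kappa\big]^{1/\kappa}$.
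\item[\rm(ii)] If $X$ is an $F^\P$-supersolution on $[\tau,t]$, and $X_t\ge\chi$ on $\{\tau<t\}$, then $X_\tau\ge y_\tau$ on $\{\tau<t\}$.
\item[\rm(iii)] If $\chi_j\uparrow\chi$ with $\chi_1\in L^q(\P)$, then $y^\P(t,\chi_j)\uparrow y^\P(t,\chi)$ at all times, $\P$-a.s.
\end{itemize}
Moreover, $y^\P:=y^\P(T,\xi)$ satisfies \eqref{eq:J} for some Borel functions $J_t$ with values in $[-\infty,\infty]$.
\end{Lemma}

\begin{proof}
Let $X$ be a solution with terminal value $\chi$, for any generator satisfying Assumption \ref{as:f}(i). Applying Lemma \ref{lem:lin} to $\pm X-1$, with $A=\int(h+L)ds$, shows that $X$ satisfies the bound in (i). By Doob's inequality, with $\kappa<q\wedge p$, all such solutions are dominated by a single variable in $L^{q\wedge p}$.

For integers $n>L$, define
\[
f^n(y,z):=\inf_{u\ge0,\ v\in\R^d}\big\{f(y-u,z+v)+nu+n|v|\big\}.
\]
Let $|y|\le r$. Using \eqref{eq:loc} if $y-u\ge-r$, and Assumption \ref{as:f}(i) otherwise, we get
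\[
f(y-u,z+v)\ge-\psi_r-L|z|-L(u+|v|).
\]
So the infimum can be restricted to a compact set, locally uniformly in $(y,z)$, and this set shrinks to the origin as $n\to\infty$. It follows that $f^n$ is Borel, is continuous in $(y,z)$, satisfies \eqref{eq:loc}, and increases to $f$ locally uniformly. By construction, $f^n$ satisfies (M) with constant $n$. It also satisfies Assumption \ref{as:f}(i): for $y\ge1$ because $f^n\le f$, and for $y\le-1$ because only points $y-u\le-1$ enter the infimum.

For integers $m,l,i\geq1$, put
\begin{gather*}
f^{n,m,l}:=(f^n\wedge l)\vee(-m),\qquad\chi^{m,l}:=(\chi\wedge l)\vee(-m),\\
f^{n,m,l,i}(y,z):=\inf_{y'\in\R}\big\{f^{n,m,l}(y',z)+i|y-y'|\big\}.
\end{gather*}
Truncation preserves (M), \eqref{eq:loc} and Assumption \ref{as:f}(i). The generator $f^{n,m,l,i}$ is Lipschitz and bounded by $m\vee l$. Let $y^{n,m,l,i}$ be its solution with terminal value $\chi^{m,l}$; it is bounded uniformly in $i$.

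We let $i$, $l$, $m$ and $n$ tend to infinity, in this order. At each stage the generators satisfy (M) and converge monotonically, hence locally uniformly by Dini's theorem. By the comparison principle, the solutions converge monotonically too. They are dominated as explained above, so Lemma \ref{lem:limit} applies at each stage. We obtain $F^n$-solutions $y^n$ with terminal value $\chi$, which increase to an $F$-solution $y$. This solution satisfies (i).

An $F$-supersolution is an $F^n$-supersolution, and therefore dominates $y^n$. This proves (ii).

In (iii), the sequence is non-decreasing by (ii). By Lemma \ref{lem:limit}, its limit is a solution with terminal value $\chi$. By (ii) again, this limit lies both below and above $y^\P(t,\chi)$.

Finally, let $J_t^{n,m,l,i}$ be given by Proposition \ref{prop:ptz} for the data $(\xi^{m,l},f^{n,m,l,i})$. Define $J_t$ as the iterated upper limit of these functions. Then \eqref{eq:J} follows by dominated convergence.
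\end{proof}

In particular, by (i) and Doob's inequality,
\begin{equation}\label{eq:c0}
c_0:=\sup_{\P\in\Pc}\E^\P\big[((y^\P)^*)^p\big]<\infty .
\end{equation}

\subsection{The smallest supersolution}

Set $V_T:=\xi$ and, for $t\in(0,T)$,
\[
V_t(\omega):=\sup_{\P'\in\Pc(t,\omega)}J_t(\P'),\qquad V^j_t:=(V_t-1/j)\wedge j .
\]
We also put $V^j_T:=\xi$. The function $V_t$ is upper semianalytic and depends only on $\omega_{\cdot\wedge t}$. By \eqref{eq:left}, \eqref{eq:J} and Assumption \ref{as:P}(ii),
\begin{equation}\label{eq:Vlow}
V_t\ge y^{\P}_{t-}=\E^\P[y^\P_t|\Fc_t],\quad\P\text{-a.s., for all }\P\in\Pc .
\end{equation}

Fix $\P\in\Pc$. By the selection theorem \cite[Proposition 7.50]{bs}, after a modification on a $\P$-null set, there are $\Fc_t$-measurable kernels $\nu^j_t$ such that
\[
\nu^j_t(\omega)\in\Pc(t,\omega)\quad\text{and}\quad J_t(\nu^j_t(\omega))\ge V^j_t(\omega),\quad\text{for $\P$-a.e.\ }\omega .
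\]
Under $\P':=\P\otimes_t\nu^j_t$ we then have $y^{\P'}_{t-}\ge V^j_t$. Together with \eqref{eq:c0} and \eqref{eq:Vlow}, this shows that $V_t\in L^p(\P)$.

On the grid $t_i:=iT2^{-n}$, define
\[
Y^n_s:=y^\P_s(t_{i+1},V_{t_{i+1}})\quad\text{for }t_i\le s<t_{i+1},\qquad Y^n_T:=\xi .
\]
By \eqref{eq:left}, $Y^n_{t_i-}=V_{t_i}$ for $i\ge1$.

\begin{Lemma}\label{lem:select}
For every $n$ and every stopping time $\tau\le T$, there are measures $\P_j\in\Pc(\tau^+,\P)$, $j\geq1$, such that $\E^\P[(Y^n_\tau-y^{\P_j}_\tau)^+]\to0$.
\end{Lemma}

\begin{proof}
Let $A_i:=\{t_i\le\tau<t_{i+1}\}$. Put $\sigma:=t_{i+1}$ on $A_i$, and $\sigma:=T$ on $\{\tau=T\}$. This is an $\F$-stopping time with finitely many values, and $\Fc^+_\tau\subset\Fc_\sigma$. Let $\P_j\in\Pc$ follow $\P$ up to $\sigma$, and then the kernel $\nu^j_t$ on $\{\sigma=t\}$, for $t<T$. Then $\P_j=\P$ on $\Fc_\sigma$, and $y^{\P_j}_{\sigma-}\ge V^j_\sigma$ by \eqref{eq:left} and \eqref{eq:J}.

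By locality, $y^{\P_j}$ stopped just before $\sigma$ is an $F^\P$-solution on $[0,\sigma]$ under $\P$. Apply Lemma \ref{lem:bsde}(ii) with $t=t_{i+1}$, at the stopping time equal to $\tau$ on $A_i$ and to $t_{i+1}$ elsewhere. We obtain
\[
y^{\P_j}_\tau\ge y^\P_\tau(t_{i+1},V^j_{t_{i+1}})\quad\text{on }A_i .
\]
By Lemma \ref{lem:bsde}(iii), the right-hand side increases to $Y^n_\tau$, and it is integrable. On $\{\tau=T\}$, both $Y^n_\tau$ and $y_\tau^{\P_j}$ equal $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(i)}]
\emph{Step 1: the $Y^n$ are increasing supersolutions.} Let $0<t_i<T$, and take the measures $\P_j$ of Lemma \ref{lem:select} for $\tau=t_i$. Applying \eqref{eq:Vlow} to $\P_j$ and letting $j\to\infty$, we get
\begin{equation}\label{eq:jump}
\E^\P[Y^n_{t_i}|\Fc_{t_i}]\le V_{t_i}=Y^n_{t_i-}.
\end{equation}
Since $Y^n$ is a solution between grid points, it is an $F^\P$-supersolution on $[0,T]$. By Lemma \ref{lem:bsde}(ii), $Y^n\ge y^\P$. Moreover, $Y^{n+1}$ stopped just before $t_{i+1}$ is a supersolution on $[t_i,t_{i+1}]$ with terminal value $V_{t_{i+1}}$. Hence $Y^{n+1}\ge Y^n$.

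\emph{Step 2: the limit.} For $r>0$, apply Lemma \ref{lem:select} with $\tau:=\inf\{s:Y^n_s>r\}\wedge T$. By Fatou's lemma and \eqref{eq:c0},
\[
r^p\,\P\big[\sup\nolimits_sY^n_s>r\big]\le\E^\P\big[((Y^n_\tau)^+)^p\big]\le c_0 .
\]
Therefore $\sup_n(Y^n)^*$ belongs to $L^q(\P)$ for all $q<p$, with a norm bounded uniformly in $\P$. By Lemma \ref{lem:limit}, $Y^\P:=\lim_nY^n$ is an $F^\P$-supersolution with terminal value $\xi$.

\emph{Step 3: aggregation.} By \eqref{eq:jump}, every grid point $t\in(0,T)$ satisfies
\[
\E^\P[Y^\P_t|\Fc_t]\le V_t\le Y^\P_{t-},\quad\P\text{-a.s.}
\]
For $s<T$, let $s_n$ be the first point of the $n$-th grid which is strictly larger than $s$. At $t=s_n$, the right-hand side tends to $Y^\P_s$ by right-continuity. So does the left-hand side, by Hunt's lemma, since $\Fc_{s_n}\downarrow\Fc^+_s$.

Thus $Y^\P_s=\limsup_nV_{s_n}$, $\P$-a.s., and this upper limit is $\mathcal G_s$-measurable and does not involve $\P$. Take its right limits along rational $s$, with value $\xi$ at $T$. Set the result to $0$ on the set, null for all $\P$, where this does not define a c\`adl\`ag path. We obtain a $\G$-adapted process $Y$, indistinguishable from $Y^\P$ under each $\P$. It is a supersolution of \eqref{eq:2bsde}, and $Y\in\D^q$ for $q<p$.

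\emph{Step 4: representation.} By Lemma \ref{lem:bsde}(ii), every supersolution $Y'$ satisfies $Y'\ge y^{\P'}$, $\P'$-a.s., for all $\P'\in\Pc$. Hence $Y'_\tau\ge y^{\P'}_\tau$, $\P$-a.s., for all $\P'\in\Pc(\tau^+,\P)$. This applies in particular to $Y$. On the other hand, $Y^n_\tau\to Y_\tau$ in $L^1(\P)$, so Lemma \ref{lem:select} gives
\begin{equation}\label{eq:opt}
\inf_{\P'\in\Pc(\tau^+,\P)}\E^{\P'}\big[Y_\tau-y^{\P'}_\tau\big]=0 .
\end{equation}
This proves \eqref{eq:rep}, and shows that $Y\le Y'$.
\end{proof}

\subsection{The minimum condition}

The next lemma contains the restarting argument.

\begin{Lemma}\label{lem:restart}
Let {\rm(C)} hold. For every $\P\in\Pc$, every stopping time $\tau\le T$ and every $\gamma\in(0,1)$, there are $\P'\in\Pc(\tau^+,\P)$ and a stopping time $\sigma\in[\tau,T]$ such that
\[
\P'[\sigma<T]\le4\gamma\qquad\text{and}\qquad\E^{\P'}\big[K^{\P'}_\sigma-K^{\P'}_\tau\big]\le3\gamma .
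\]
\end{Lemma}

\begin{proof}
\emph{Step 1: localization.} We have $\sup_{|y|\le r}|f(y,0)|\le h+(1+r/\eps)w_{r,\eps}$. So (C) implies that the variables $\int_0^T\psi_r^{\P'}dt$ are tight, uniformly in $\P'\in\Pc$. Fix $r\ge1$, and then $R$, such that
\[
\P'[Y^*>r]\le\gamma\quad\text{and}\quad\P'\Big[\int_0^T\psi^{\P'}_{r+1}dt>R\Big]\le\gamma\qquad\text{for all }\P'\in\Pc .
\]
Below, $C_1$, $C_2$ and $C_3$ depend only on $r$, $R$ and the data. They do not depend on the parameters $\Lambda\ge r+1$, $0<\eta\le\eps\le1$ and $m\in\mathbb N$, which are chosen at the end.

\emph{Step 2: restarts.} Start from $\tau_0:=\tau$ and $\P^{(0)}:=\P$. Given $\tau_i$ and $\P^{(i)}$, use \eqref{eq:opt} to choose $\P^{(i+1)}\in\Pc(\tau_i^+,\P^{(i)})$ such that
\[
\delta^i:=Y-y^{\P^{(i+1)}}\ge0\quad\text{satisfies}\quad\E^{\P^{(i+1)}}[\delta^i_{\tau_i}]\le\eta/m .
\]
Then put $\tau_{i+1}:=\inf\{s\ge\tau_i:\delta^i_s>\eta\}\wedge T$.

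We work under $\P':=\P^{(m)}$ from now on. For $i<m$, it agrees with $\P^{(i+1)}$ on $\Fc^+_{\tau_{i+1}}$. By locality, on $(\tau_i,\tau_{i+1}]$,
\begin{equation}\label{eq:delta}
d\delta^i=-\alpha\,ds-dK+dN^i,\qquad\alpha:=F(Y,DY)-F(Y-\delta^i,DY-u),\qquad u:=D\delta^i,
\end{equation}
where $K=K^{\P'}$ and $N^i$ is a local martingale. Note that $0\le\delta^i\le\eta$ on $[\tau_i,\tau_{i+1})$, and that $\delta^i_{\tau_{i+1}}\ge\eta$ on $\{\tau_{i+1}<T\}$. Let
\[
\vartheta:=\inf\Big\{t:|Y_t|>r,\ \text{ or }\int_0^t\psi_{r+1}ds>R,\ \text{ or }\int_0^tw_{\Lambda,\eps}ds>\gamma\Big\}\wedge T,
\]
and set $\sigma:=\tau\vee(\tau_m\wedge\vartheta)$. By Lemma \ref{lem:energy}, $\E\int_0^\vartheta|DY|^2ds\le C_1$. By \eqref{eq:loc}, on $(\tau,\sigma)$,
\[
|\alpha|\le\beta+L|u|,\qquad\text{where }\beta:=2\psi_{r+1}+2L|DY| .
\]

\emph{Step 3: the number of restarts.} The function $\Psi(x):=1-e^{-x/\eta}$ is concave and increasing. It satisfies $\Psi'\le1/\eta$ on $\R_+$, and $\Psi''\le-1/(e\eta^2)$ on $[0,\eta]$. It\^o's formula gives, on $(\tau_i,\tau_{i+1}\wedge\vartheta]$,
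\begin{align*}
d\Psi(\delta^i)&\le\Psi'(\delta^i_-)dN^i+\Big(\frac{\beta+L|u|}\eta-\frac{|u|^2}{2e\eta^2}\Big)ds\\
&\le\Psi'(\delta^i_-)dN^i+\Big(\frac\beta\eta+eL^2-\frac{|u|^2}{4e\eta^2}\Big)ds .
\end{align*}
We localize, take expectations on $\{\tau_i<\vartheta\}$, and sum over $i<m$. The initial terms contribute at most $1$, because $\Psi(x)\le x/\eta$. On $\{\tau_m<\vartheta\}$, each of the $m$ final terms is at least $\Psi(\eta)>1/2$. Hence
\begin{equation}\label{eq:count}
\frac m2\,\P'[\tau_m<\vartheta]+\frac1{4e\eta^2}\,\E\int_\tau^\sigma|u|^2ds\le1+eL^2T+\frac1\eta\,\E\int_0^\vartheta\beta\,ds\le\frac{C_2}\eta .
\end{equation}

\emph{Step 4: the size of $K$.} Since $\delta^i\ge0$, summing \eqref{eq:delta} over the same intervals and localizing gives
\[
\E[K_\sigma-K_\tau]\le\eta+\E\int_\tau^\sigma|\alpha|ds .
\]
Let $S$ be the part of $(\tau,\sigma)$ where $|DY|>\Lambda-1$ or $|u|>\eps$. Outside $S$ we have $|\alpha|\le w_{\Lambda,\eps}$. On $S$, we compare both values of $F$ with their values at $z=0$, and use Assumption \ref{as:f}(ii). Altogether,
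\[
|\alpha|\le w_{\Lambda,\eps}+\1_S\big(2k+2L(r+1)+2L|DY|+L|u|\big)\quad\text{on }(\tau,\sigma).
\]
By \eqref{eq:count}, $\E\int_\tau^\sigma|u|^2ds\le4eC_2\eta$. So the bracket has norm at most $C_3$ in $L^{p\wedge2}(ds\otimes\P')$ on $(\tau,\sigma)$. By the inequalities of H\"older and Chebyshev,
\begin{equation}\label{eq:K}
\E[K_\sigma-K_\tau]\le\eta+\gamma+C_3\Big(\frac{C_1}{(\Lambda-1)^2}+\frac{4eC_2\eta}{\eps^2}\Big)^{1-1/(p\wedge2)} .
\end{equation}

\emph{Step 5: choice of the parameters.} Let $\gamma'>0$ be defined by $C_3(2\gamma')^{1-1/(p\wedge2)}=\gamma$. We choose, in this order:
\begin{itemize}
\item $\Lambda$ such that $C_1/(\Lambda-1)^2\le\gamma'$;
\item $\eps$ such that $\int_0^Tw_{\Lambda,\eps}ds>\gamma$ has probability at most $\gamma$ under every measure of $\Pc$, which is possible by (C);
\item $\eta\le\eps\wedge\gamma$ such that $4eC_2\eta/\eps^2\le\gamma'$;
\item $m\ge2C_2/(\eta\gamma)$.
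\end{itemize}
Then \eqref{eq:K} is at most $3\gamma$. By \eqref{eq:count}, $\P'[\sigma<T]\le\P'[\vartheta<T]+\P'[\tau_m<\vartheta]\le3\gamma+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(ii)} and {\rm(iii)}]
Fix $t$ and $\P$. Lemma \ref{lem:restart}, with $\tau=t$, gives $\P'\in\Pc(t^+,\P)$ such that $\E^{\P'}[(K^{\P'}_T-K^{\P'}_t)\wedge1]\le7\gamma$. The essential infimum in \eqref{eq:min1} thus has expectation $0$, and \eqref{eq:min1} holds.

If $\sup_\P\E^\P[(K^\P_T)^q]<\infty$, H\"older's inequality gives $\E^{\P'}[K^{\P'}_T-K^{\P'}_t]\le3\gamma+C\gamma^{1-1/q}$. This proves \eqref{eq:min} in that case.

Suppose now that $\Pc$ is closed in total variation. Starting from $\P^{(0)}:=\P$ and $\sigma_0:=t$, repeated use of Lemma \ref{lem:restart} yields $\P^{(j)}\in\Pc(\sigma_{j-1}^+,\P^{(j-1)})$ and $\sigma_j\ge\sigma_{j-1}$ such that
\[
\P^{(j)}[\sigma_j<T]\le2^{-j},\qquad\E^{\P^{(j)}}\big[K^{\P^{(j)}}_{\sigma_j}-K^{\P^{(j)}}_{\sigma_{j-1}}\big]\le2^{-j}\gamma .
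\]
For $i\ge j$, the measures $\P^{(i)}$ and $\P^{(j)}$ agree on $\Fc^+_{\sigma_j}$, which contains every Borel subset of $\{\sigma_j=T\}$. The sequence therefore converges in total variation to some $\P'\in\Pc$, and $\P'=\P^{(j)}$ on $\Fc^+_{\sigma_j}$ for all $j$. Under $\P'$, we have $\sigma_j=T$ for large $j$, almost surely. By locality, $K^{\P'}=K^{\P^{(j)}}$ on $[0,\sigma_j]$. Summing over $j$ gives $\E^{\P'}[K^{\P'}_T-K^{\P'}_t]\le\gamma$, and \eqref{eq:min} follows.

For (iii), let $Y'$ be a supersolution which satisfies \eqref{eq:min1}. Then $Y'\le Y$ by Proposition \ref{prop:uniq}, and $Y\le Y'$ by (i).
\end{proof}

\appendix
\section{Appendix}

We use the Garsia--Neveu lemma \cite[VI.99]{dm} in the following form. If $S=N-A$ is a local supermartingale, with $A$ predictable, non-decreasing and $A_0=0$, then $\|A_T\|_q\le C_q\|S^*\|_q$ for $q>1$. The same holds conditionally on the initial $\sigma$-field.

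\begin{proof}[Proof of Lemma \ref{lem:paste}]
Put $G^{\P'}_s:=G+(\int_s^Th^{\P'}_udu)^p$ and $c:=\sup_{\P'\in\Pc}\E^{\P'}[G_0^{\P'}]$. It suffices to prove that
\begin{equation}\label{eq:part}
\sum_{i\le n}\E^{\P_i}\big[\1_{A_i}G^{\P_i}_t\big]\le c
\end{equation}
for every partition $A_1,\dots,A_n$ of $\Omega$ in $\Fc_t^+$. Indeed, $\max_{i\le n}\E_t^{\P_i}[G^{\P_i}_t]$ then has expectation at most $c$ for all $n$. We may replace $G$ by a smaller Borel variable, equal to it a.s.\ under $\P_1,\dots,\P_n$.

For $s\in(t,T)$, let $d_s:=\max_{i\le n}\sup_{A\in\Fc_s}|\P_i[A]-\P[A]|$. The measures agree on $\Fc_t^+$. Backward martingale convergence, applied to their densities with respect to their sum, shows that $d_s\to0$ as $s\downarrow t$.

Outside a $\P_i$-null set $N_i\in\Fc_s$, the law $(\P_i)^s_\omega$ belongs to $\Pc(s,\omega)$ and has drift $b^{\P_i}$. Let $\nu(\omega):=(\P_i)^s_\omega$ on $A_i\setminus N_i$, and $\nu(\omega):=\P^s_\omega$ elsewhere. Then $\P\otimes_s\nu\in\Pc$. Its drift after $s$ is that of its conditional laws. Hence, for every $l>0$,
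\[
c\ge\sum_{i\le n}\int_{A_i\setminus N_i}\E^{(\P_i)^s_\omega}\big[G_s^{\P_i}\wedge l\big]\,\P(d\omega)\ge\sum_{i\le n}\E^{\P_i}\big[\1_{A_i}(G^{\P_i}_s\wedge l)\big]-n\,l\,d_s .
\]
Letting $s\downarrow t$ and then $l\to\infty$ gives \eqref{eq:part}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(iv)}]
Let $Y'\in\D^q$ be a supersolution, with $1<q<p$. Fix $t<T$ and $\P'\in\Pc(t^+,\P)$, and work on $[t,T]$ under $\P'$. Put $\delta:=Y'-y^{\P'}\ge0$, and let $K$ and $\lambda$ be associated with $Y'$. Set
\[
\Gamma_s:=e^{\int_t^s\lambda_udu}\in[0,e^{LT}],\qquad I:=\int_t^T\Gamma\,dK,\qquad S:=\E^{\P'}_t\Big[\sup_{s\ge t}\delta_s^q\Big]^{1/q}.
\]
Since $f$ is Lipschitz in $z$, a change of measure with $|\theta|\le L$ gives $d\delta=-\lambda\delta\,ds-dK+dN$, where $N$ is a $\Q$-local martingale.

The process $\lambda$ need not be integrable in time, but $\lambda\delta$ is. Let $\Gamma^n$ be defined like $\Gamma$, from $\lambda^n:=\lambda\vee(-n)$. Then
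\[
d(\Gamma^n\delta)=\Gamma^n(\lambda^n-\lambda)\delta\,ds-\Gamma^ndK+\Gamma^ndN .
\]
By dominated convergence, for ordinary and stochastic integrals,
\[
\Gamma_s\delta_s=\delta_t-\int_t^s\Gamma\,dK+\int_t^s\Gamma\,dN .
\]
The left-hand side is bounded by $e^{LT}\sup_{s\geq t}\delta_s$ and vanishes at $T$. Hence $\delta_t=\E^\Q_t[I]$.

By the Garsia--Neveu lemma and \eqref{eq:gir}, for every $\kappa\in(1,q)$, both $\E^\Q_t[I^\kappa]^{1/\kappa}$ and $\E^{\P'}_t[I^\kappa]^{1/\kappa}$ are at most $CS$. We use \eqref{eq:gir} once more and interpolate between $L^1$ and $L^\kappa$. This gives $\beta\in(0,1)$ and $C$, independent of $\P'$, such that
\begin{equation}\label{eq:two}
\E^{\P'}_t[I]\le CS^{1-\beta}\delta_t^\beta\qquad\text{and}\qquad\delta_t\le CS^{1-\beta}\E^{\P'}_t[I]^\beta .
\end{equation}

Take first $Y'=Y$. Then $\E^{\P'}[S]$ is bounded uniformly in $\P'$. The first inequality in \eqref{eq:two}, H\"older's inequality and \eqref{eq:opt} give $\inf_{\P'}\E^{\P'}[I]=0$. So $Y$ satisfies \eqref{eq:minw}.

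Conversely, suppose that $Y'$ satisfies \eqref{eq:minw}, and let $(\P_i)$ be a sequence which realizes the essential infimum. By Lemma \ref{lem:bsde}(i) and Doob's inequality,
\[
S\le\E_t^{\P'}\big[((Y')^*)^q\big]^{1/q}+C\,\E_t^{\P'}\big[(\zeta_t^{\P'})^p\big]^{1/p}.
\]
By Lemma \ref{lem:paste}, $S$ is a.s.\ bounded along $(\P_i)$. The second inequality in \eqref{eq:two} gives $Y'_t\le\sup_iy_t^{\P_i}\le Y_t$. Hence $Y'=Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Part (i) follows from \eqref{eq:rep} and Lemma \ref{lem:bsde}(i).

For (ii), the variable $G:=2Y^*+\int_0^T(|F(Y,0)|+k+L|Y|)ds$ is bounded in $L^q(\P)$, uniformly in $\P$. Consider an interval $[s,s+\Delta]$, and stop so that $U:=(\int_s^{s+\Delta}|DY|^2du)^{1/2}$ is bounded. On this interval, the increments of the local supermartingale $Y+\int F(Y,DY)du=N-K$ are at most $G+L\sqrt\Delta\,U$ in absolute value. The Garsia--Neveu lemma and the Burkholder--Davis--Gundy inequality give
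\[
\|K_{s+\Delta}-K_s\|_q+\big\|([N]_{s+\Delta}-[N]_s)^{1/2}\big\|_q\le C_q\big(\|G\|_q+L\sqrt\Delta\,\|U\|_q\big).
\]
Since $d[N]=|DY|^2du+d[M]$, the last term can be absorbed when $C_qL\sqrt\Delta\le1/2$. We remove the stopping by monotone convergence, and sum over finitely many intervals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \ref{as:f} holds with $p=2$, $h=|f(0,0)|$ and $k=0$. By \eqref{eq:stz} and Proposition \ref{prop:mom}(i), $Y\in\D^2$. The last assertion is Proposition \ref{prop:mom}(ii), and $M^\P=0$ by martingale representation. In view of Theorem \ref{th:main}, it remains to check (C) and that $\Pc_{\mathbf A}$ is closed.

\emph{Condition {\rm(C)}.} It is immediate in case (a). In case (b), $f-Ly$ is monotone and continuous in $y$. For fixed $(t,y)$, it is continuous in $(\omega,z,a)$. These properties imply joint continuity in $(\omega,y,z,a)$.

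Let $\mathcal K\subset\Omega$ be compact, and let $m_\eps(t)$ be the supremum of $w_{r,\eps}(t,\cdot)$ over $\mathcal K\times\mathbf A_t$. This function is upper semianalytic, and it tends to $0$ with $\eps$ for each $t$. We also have $w_{r,\eps}\le H:=2|F(0,0)|+2\phi(r)+2Lr$. Hence, for every $n$,
\[
\E^\P\Big[\1_{\mathcal K}\int_0^Tw_{r,\eps}dt\Big]\le\int_0^T(m_\eps(t)\wedge n)\,dt+n^{1-\kappa}\,\E^\P\int_0^TH_t^\kappa dt .
\]
Let $\eps\to0$ and then $n\to\infty$: the left-hand side tends to $0$, uniformly in $\P$. Since $\Pc_{\mathbf A}$ is tight, (C) follows.

\emph{Closedness.} Suppose that $\P^{\alpha^n}\to\P$ in total variation. Let $X^n:\Omega\to\Omega$ be a Borel version of $\int(\alpha^n)^{1/2}dB$ under $\P_0$. Let $W$ be a Borel version of $\int\ah^{-1/2}dB$ under the mixture $\sum_n2^{-n}\P^{\alpha^n}$. Then $W\circ X^n$ is the identity, $\P_0$-a.s. The set $S_n:=\{\omega:X^n(W(\omega))=\omega\}$ therefore satisfies
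\[
\P^{\alpha^m}[S_n]=\P_0[X^m=X^n],
\]
and this equals $1$ for $m=n$. It follows that $\P_0[X^m\ne X^n]\to0$ as $m,n\to\infty$.

Along a subsequence, $X^n$ is thus a.s.\ eventually constant in $n$. Taking quadratic variations, the same is true of $\alpha^n$, up to null sets of times. The limit $\alpha$ is progressively measurable, takes its values in $\mathbf A$, and $\P=\P^\alpha$.
\end{proof}

\begin{Remark}\label{rem:pos}
The generator of \cite{pos} is $F_t(\omega,y,z,a)=f(t,\omega,y,a^{1/2}z,a)$. Let $\mathbf A_t$ be the part of $[\underline a,\overline a]$ on which it is finite. The family $\Pc^\kappa_H$ used there consists of those $\P\in\Pc_{\mathbf A}$ for which $\E^\P[(\int_0^T|F_t(0,0)|^\kappa dt)^{2/\kappa}]$ is finite. It is assumed that $\Pc^\kappa_H$ contains some $\P^{\alpha^0}$, that these expectations are bounded on $\Pc^\kappa_H$, and that $F$ is uniformly continuous in $\omega$. This forces $\Pc^\kappa_H=\Pc_{\mathbf A}$.

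Indeed, by uniform continuity, $F_t(\omega,0,0,a)$ and $g(t,a):=F_t(0,0,0,a)$ differ by at most $C(1+\|\omega\|_\infty)$. Given an $\mathbf A$-valued $\alpha$, let $\alpha^n$ equal $\alpha$ where $|g(t,\alpha_t)|\le n$, and $\alpha^0$ elsewhere. Then $\P^{\alpha^n}\in\Pc^\kappa_H$, and Fatou's lemma gives $\P^\alpha\in\Pc^\kappa_H$. Corollary \ref{cor}(a) therefore applies under the hypotheses of \cite{pos}. Since our data are only Borel, the solution is adapted to $\G$ rather than to $\F^+$, as in \cite{ptz}.
\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{bp} M.T. Barlow, P. Protter. On convergence of semimartingales. \emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, Springer, 1990.

\bibitem{bs} D.P. Bertsekas, S.E. Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\bibitem{bm} L. Boccardo, F. Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.} 19, 1992.

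\bibitem{bdhps} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica. $L^p$ solutions of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 108, 2003.

\bibitem{blsm} Ph. Briand, J.-P. Lepeltier, J. San Mart\'in. One-dimensional backward stochastic differential equations whose coefficient is monotonic in $y$ and non-Lipschitz in $z$. \emph{Bernoulli} 13, 2007.

\bibitem{cstv} P. Cheridito, H.M. Soner, N. Touzi, N. Victoir. Second-order backward stochastic differential equations and fully nonlinear parabolic PDEs. \emph{Comm. Pure Appl. Math.} 60, 2007.

\bibitem{dm} C. Dellacherie, P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{fan} S. Fan. $L^p$ solutions of multidimensional BSDEs with weak monotonicity and general growth generators. arXiv:1403.5005.

\bibitem{jia} G. Jia. A uniqueness theorem for the solution of backward stochastic differential equations. \emph{C. R. Math. Acad. Sci. Paris} 346, 2008.

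\bibitem{kar} R.L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.} 57, 1995.

\bibitem{lsm} J.-P. Lepeltier, J. San Mart\'in. Backward stochastic differential equations with continuous coefficient. \emph{Statist. Probab. Lett.} 32, 1997.

\bibitem{lz} R. Li, X. Zhang. $G$-BSDEs with time-varying monotonicity condition. arXiv:2601.03006.

\bibitem{lrty} Y. Lin, Z. Ren, N. Touzi, J. Yang. Second order backward SDE with random terminal time. \emph{Electron. J. Probab.} 25, 2020. arXiv:1802.02260.

\bibitem{nn13} A. Neufeld, M. Nutz. Superreplication under volatility uncertainty for measurable claims. \emph{Electron. J. Probab.} 18, 2013. arXiv:1208.6486.

\bibitem{nn14} A. Neufeld, M. Nutz. Measurability of semimartingale characteristics with respect to the probability law. \emph{Stochastic Process. Appl.} 124, 2014.

\bibitem{nvh} M. Nutz, R. van Handel. Constructing sublinear expectations on path space. \emph{Stochastic Process. Appl.} 123, 2013.

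\bibitem{okp} H. O, M.-C. Kim, C.-K. Pak. Representation of solutions to 2BSDEs in an extended monotonicity setting. \emph{Bull. Sci. Math.} 164, 2020.

\bibitem{pard} E. Pardoux. BSDEs, weak convergence and homogenization of semilinear PDEs. In \emph{Nonlinear Analysis, Differential Equations and Control}, Kluwer, 1999.

\bibitem{pp} E. Pardoux, S. Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14, 1990.

\bibitem{peng} S. Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields} 113, 1999.

\bibitem{pz} A. Popier, C. Zhou. Second-order BSDE under monotonicity condition and liquidation problem under uncertainty. \emph{Ann. Appl. Probab.} 29, 2019. arXiv:1712.10253.

\bibitem{pos} D. Possama\"i. Second order backward stochastic differential equations under a monotonicity condition. \emph{Stochastic Process. Appl.} 123, 2013. arXiv:1201.1049.

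\bibitem{prs} D. Possama\"i, M. Rodrigues, A. Saplaouras. Mind the jumps: well-posedness of semi-martingale 2BSDEs. arXiv:2507.01767.

\bibitem{ptz} D. Possama\"i, X. Tan, C. Zhou. Stochastic control for a class of nonlinear kernels and applications. \emph{Ann. Probab.} 46, 2018. arXiv:1510.08439.

\bibitem{rty} Z. Ren, N. Touzi, J. Yang. Nonlinear predictable representation and $L^1$-solutions of backward SDEs and second-order backward SDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022.

\bibitem{stz} H.M. Soner, N. Touzi, J. Zhang. Wellposedness of second order backward SDEs. \emph{Probab. Theory Related Fields} 153, 2012.

\bibitem{wz} F. Wang, G. Zheng. Backward stochastic differential equations driven by $G$-Brownian motion with uniformly continuous generators. \emph{J. Theoret. Probab.} 34, 2021.

\end{thebibliography}
\end{document}
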